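\documentclass[pra,twocolumn,10pt,aps]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Tone}{\ensuremath{\mathcal{T}_1}}
\newcommand{\Ttwo}{\ensuremath{\mathcal{T}_2}}
\newcommand{\rb}{\ensuremath{^{87}\mathrm{Rb}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Magnetic coherence beyond the atomic lifetime in a single domain spinor Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the magnetic coherence of a single domain spinor condensate can outlast the residence time $\tau$ of its atoms by a factor of order the atom number $N$. Atoms are fed incoherently into the $m=0$ sublevel, and ferromagnetic spin-changing collisions convert them into transverse magnetization in phase with the existing precession. From the full single-mode master equation we derive the coherence time at large $N$, with a controlled error and including the quadratic Zeeman shift. It reaches $\Ttwo=4N\tau$ at full polarization. We prove that no scheme with one-body loss does better at full polarization, even with clocks, feedback or error correction, and that $8N\tau$ is the sharp limit at arbitrary polarization. For rotationally invariant pumping the exact optimum is $\Tone=\Ttwo=N\tau$. For a \rb{} condensate with $\tau=7.7$~s, the model predicts $\Ttwo\approx650$~s at 100~mG and $\Ttwo\approx10^6$~s when the quadratic shift is cancelled.
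\end{abstract}
\maketitle

\section{Introduction}

Spinor Bose-Einstein condensates combine small size with long-lived Larmor precession. In an early measurement, the transverse magnetization lasted 0.67~s in a condensate that lived 0.83~s \cite{Higbie}. Palacios \textit{et al.} \cite{Palacios} confined a \rb{} condensate to a single spin domain and found $\Tone$ and $\Ttwo^*$ to be limited only by the trap lifetime, $\tau=7.7(4)$~s. The same system, with $\Ttwo=\tau=7.1(2)$~s, later reached an energy resolution per bandwidth of $0.075\hbar$ \cite{PNAS}. It has served as a comagnetometer \cite{Gomez}, and the lifetime limit remains the baseline in current designs \cite{Zhou}.

Pumped oscillators are known to keep their phase for longer than they keep their quanta. This is the Schawlow-Townes narrowing of lasers \cite{ST,Wiseman}, which has counterparts in spin masers \cite{Chupp,Jin} and in the polarization of polariton condensates \cite{Laussy}. The closest relative of our scheme is the nondegenerate parametric oscillator \cite{Graham,Reid}. For a coherently driven Kerr version with $n$ photons, Chen and Clerk \cite{ChenClerk} used a linearized Langevin equation to find a dephasing rate that approaches $1/(8n\tau)$. Spin-changing collisions are a known parametric amplifier \cite{Sadler}, and continuous Bose-stimulated gain has been realized in a strontium condensate \cite{CWBEC}.

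Here we combine these ingredients to remove the lifetime limit of Refs.~\cite{Palacios,PNAS}, and we determine the limit that replaces it. A condensate of $N$ atoms pumped in $m=0$ precesses with
\begin{equation}
\Ttwo=\frac{8\zeta_*N\tau}{1+\alpha^2},
\label{eq:main}
\end{equation}
where $\zeta_*$ is the fraction of atoms in $m=\pm1$ and $\alpha$ is a shearing parameter that can be tuned to zero. The form of Eq.~\eqref{eq:main} is what laser theory would suggest. Our contributions are the pumping scheme, a derivation that controls the nonlinear quantum dynamics over times of order $N\tau$, and a proof that the value at $\alpha=0$ is optimal among all schemes. All results are analytical, and we report no experiment or simulation.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:osc} finds its steady precession. Section~\ref{sec:coh} proves Eq.~\eqref{eq:main} and evaluates it for \rb. Section~\ref{sec:limit} proves the general limit. Finally, Sec.~\ref{sec:iso} treats isotropic pumping, which also extends $\Tone$.

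\section{Model and pumping mechanism}\label{sec:model}

We take the field along $z$ and use the single-mode approximation (SMA) \cite{Law}. The operators $a_m$, $m=0,\pm1$, annihilate $F=1$ atoms. We write $n_m=a_m^\dagger a_m$, $n=\sum_m n_m$ and $Q=n_++n_-$. The collective spin has components $F_z=n_+-n_-$ and $F_+=\sqrt2(a_+^\dagger a_0+a_0^\dagger a_-)$. With $\hbar=1$,
\begin{equation}
H=\omega_LF_z+qQ-\frac{g}{2N}\mathbf F^2+\frac{\chi}{2N}F_z^2 .
\label{eq:H}
\end{equation}
Here $N$ is the mean atom number and $g>0$ is the ferromagnetic coupling. The quadratic Zeeman shift $q$ can be tuned by microwave dressing \cite{Gerbier}. The dipolar interaction in an axially symmetric trap shifts $g$ and $q$ and produces $\chi$, which vanishes for a spherical condensate \cite{Yi}. Spin-independent terms depend only on $n$ and do not affect spin observables.

The state obeys
\begin{equation}
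\dot\rho=-i[H,\rho]+\frac1\tau\sum_m\mathcal D[a_m]\rho+\frac N\tau(\mathcal G\rho-\rho),
\label{eq:me}
\end{equation}
where $\mathcal D[a]\rho=a\rho a^\dagger-\{a^\dagger a,\rho\}/2$ and
\begin{equation}
\mathcal G\rho=\int_0^\infty\!ds\;a_0^\dagger e^{-sa_0a_0^\dagger/2}\rho\,e^{-sa_0a_0^\dagger/2}a_0 .
\end{equation}
The last term of Eq.~\eqref{eq:me} is the standard model of saturated stimulated gain \cite{Wiseman}. It adds $m=0$ atoms at random times, at the mean rate $N/\tau$. Any level shift caused by the reservoir is counted in $q$, and any extra spin-independent one-body loss in $\tau$.

Every term commutes with rotations about $z$, so the pump supplies no precession phase. For any $\omega_L(t)$ we can therefore remove the first term of $H$ by rotating through $\Theta_L=\int\omega_L\,dt$. We use this frame until the end of Sec.~\ref{sec:coh}.

\textit{Phase-space equation}: The Husimi function
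\begin{equation}
P_t(\psi)=(N/\pi)^3\langle\sqrt N\psi|\rho(t)|\sqrt N\psi\rangle ,
\end{equation}
defined with three-mode coherent states, is a probability density for $\psi\in\mathbb C^3$. Its averages, written $\E_t$, give antinormally ordered moments. We use the variables
\begin{align}
u&=\textstyle\sum_m|\psi_m|^2, & \zeta&=|\psi_+|^2+|\psi_-|^2,\nonumber\\
w&=|\psi_+|^2-|\psi_-|^2, & \theta&=\arg(\psi_+\psi_-\bar\psi_0^2),
\end{align}
the precession angle $\varphi=\arg(\bar\psi_+\psi_0)+\theta/2$, and $u_0=|\psi_0|^2=u-\zeta$. The angles are smooth where all $\psi_m\ne0$ and $|\theta|<\pi$.

The antinormal symbol of $H$ is $N\cE+gu-\chi\zeta/2$, where
\begin{equation}
\cE=q\zeta+\frac{\chi-g}{2}w^2-gu_0\Big(\zeta+\sqrt{\zeta^2-w^2}\cos\theta\Big).
\end{equation}
This is a polynomial of degree two in $\psi$ and in $\bar\psi$, so $H$ generates derivatives of $P_t$ of at most second order.

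For the pump we use the coherent-state identity
\[
e^{-saa^\dagger/2}|b\rangle=e^{-s/2-|b|^2(1-e^{-s})/2}\,|be^{-s/2}\rangle .
\]
With $I=Nu_0$ and the substitution $I'=Ie^{-s}$, it shows that $\mathcal G$ maps $P(I)$ to $\int_0^Ie^{-(I-I')}P(I')\,dI'$. Each pump event thus increases $I$ by an exponentially distributed amount. It leaves $\psi_\pm$ and $\arg\psi_0$ unchanged.

The usual operator correspondences now give the exact equation $d\E_t[f]/dt=\E_t[\cA f]$, with
\begin{align}
\cA f={}&\sum_m\Big[\Big(-i\bar\partial_m\cE-\frac{\psi_m}{2\tau}\Big)\partial_m+\text{c.c.}\Big]f\nonumber\\
&+\frac N\tau\int_0^\infty\!ds\,e^{-s}\big[f(u_0+s/N)-f(u_0)\big]\nonumber\\
&+\frac1N\sum_{m,k}\Big[\frac i2(\bar\partial_m\bar\partial_k\cE)\,\partial_m\partial_k+\text{c.c.}\Big]f\nonumber\\
&+\frac1{N\tau}\sum_m\partial_m\bar\partial_mf+\frac1NXf .
\label{eq:gen}
\end{align}
Here $\partial_m=\partial/\partial\psi_m$, and $X$ is the Hamiltonian vector field of $gu-\chi\zeta/2$. For smooth $f$ that is constant outside a compact set on which all $\psi_m\neq0$, Taylor's theorem gives, uniformly in $\psi$,
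\begin{equation}
\cA f=\cA_0f+N^{-1}\cA_1f+O(N^{-2}).
\label{eq:expand}
\end{equation}
The mean-field flow $\cA_0$ is the first line of Eq.~\eqref{eq:gen} plus $\tau^{-1}\partial_{u_0}$. The operator $\cA_1/N$ is the last two lines plus $(N\tau)^{-1}\partial_{u_0}^2$. Its diffusion matrix need not be positive. We will use only the positivity of $P_t$.

\section{Self-sustained spin oscillation}\label{sec:osc}

The flow $\cA_0$ reads
\begin{align}
\dot u&=(1-u)/\tau, & \dot w&=-w/\tau,\nonumber\\
\dot\zeta&=2\partial_\theta\cE-\zeta/\tau, & \dot\theta&=-2\partial_\zeta\cE,
\label{eq:flow}
\end{align}
together with $\dot\varphi=\Omega\equiv\partial_w\cE$. Here $\cE$ is regarded as a function of $y=(u,w,\zeta,\theta)$. The flow has a fixed point $y_*=(1,0,\zeta_*,\theta_*)$ when
\begin{align}
1&=2g\tau(1-\zeta_*)\sin\theta_*,\nonumber\\
q&=g(1-2\zeta_*)(1+\cos\theta_*).
\label{eq:fixed}
\end{align}
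The first condition balances pair creation against loss. The second locks the phase of the pairs to the $m=0$ component.

The variables $u$ and $w$ relax independently at the rate $1/\tau$. The Jacobian for $(\zeta,\theta)$ is
\[
2g\begin{pmatrix}-\zeta_*\sin\theta_*&\zeta_*(1-\zeta_*)\cos\theta_*\\-2(1+\cos\theta_*)&-(1-2\zeta_*)\sin\theta_*\end{pmatrix}.
\]
Its trace is $-1/\tau$, and its determinant is $4g^2\zeta_*(1+\cos\theta_*)(1-2\zeta_*+\cos\theta_*)$. The fixed point is therefore exponentially stable if
\begin{equation}
0<\zeta_*<1,\quad 0<\theta_*<\frac\pi2,\quad \cos\theta_*>2\zeta_*-1 .
\label{eq:stable}
\end{equation}

Such a point exists whenever $g\tau>1$ and
\begin{equation}
0\le q<q_c\equiv g+\sqrt{g^2-1/(4\tau^2)} .
\end{equation}
Indeed, as $\zeta_*$ rises from $0$ to $1/2$, the first of Eqs.~\eqref{eq:fixed} gives an increasing $\theta_*<\pi/2$. The second then gives a $q$ that falls monotonically from $q_c$ to $0$.

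At $\varphi=0$ the stationary spinor is
\begin{equation}
\xi=\big(\sqrt{\zeta_*/2},\ \sqrt{1-\zeta_*}\,e^{-i\theta_*/2},\ \sqrt{\zeta_*/2}\big)^T,
\end{equation}
and its transverse polarization is
\begin{equation}
p=2\sqrt{\zeta_*(1-\zeta_*)}\cos(\theta_*/2).
\end{equation}
For $g\tau\gg1$ and $q\ll g$, $\xi$ approaches the fully polarized state $\frac12(1,\sqrt2,1)^T$ used in Ref.~\cite{Palacios}.

A fluctuation of $w$ shifts the precession frequency. This is the shearing discussed in Ref.~\cite{PNAS}. We measure it by $\alpha\equiv2\zeta_*\tau\,\partial_w\Omega(y_*)$, the analogue of Henry's linewidth factor \cite{Henry}. Since $\partial_w\Omega(y_*)=\chi-g+g(1-\zeta_*)\cos\theta_*/\zeta_*$, Eqs.~\eqref{eq:fixed} give
\begin{equation}
\alpha=\tau\big[q+2\chi\zeta_*-g(1-\cos\theta_*)\big].
\label{eq:alpha}
\end{equation}
In a spherical trap with $g\tau\gg1$, $\alpha\approx q\tau$.

\section{Spin coherence of the pumped condensate}\label{sec:coh}

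Fix $g,q,\chi,\tau$ and a solution of Eqs.~\eqref{eq:fixed} and \eqref{eq:stable}. Start with $N$ atoms in the spinor $\xi$. We will prove that, for any fixed $K$ and uniformly for $0\le t\le KN\tau$, the laboratory-frame spin is
\begin{equation}
\mean{F_+(t)}=Ne^{i\Theta_L}\big[p\,e^{-t/\Ttwo}+O(N^{-1/2})\big],
\label{eq:result}
\end{equation}
with $\Ttwo$ given by Eq.~\eqref{eq:main}. The proof uses the asymptotic phase of an oscillator \cite{Guck} and a perturbed test function \cite{PSV}. Below, $c$, $c'$ and $C$ are positive constants independent of $N$.

\textit{Asymptotic phase}: By stability, there is a positive definite quadratic form $V$ in $y-y_*$ such that $\cA_0V\le-cV$ on a small neighborhood $U=\{V\le\delta\}$. Let $y_s$ be the trajectory of Eqs.~\eqref{eq:flow} that starts at $y\in U$. For a smooth function $b$ with $b(y_*)=0$, define
\begin{equation}
S[b](y)=\int_0^\infty b(y_s)\,ds .
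\end{equation}
Both $y_s-y_*$ and its derivatives with respect to $y$ decay exponentially. Hence $S[b]$ is smooth and $\cA_0S[b]=-b$. It follows that the phase
\begin{equation}
\Phi=\varphi+S[\Omega]
\end{equation}
satisfies $\cA_0\Phi=0$. By axial symmetry, $\cA_1e^{i\Phi}=-\Gamma(y)e^{i\Phi}$ for a smooth function $\Gamma$.

\textit{Phase diffusion}: We evaluate $\Gamma_*=\Gamma(y_*)$ at $\psi=\xi$. As coordinates we use $\psi_0$, $(\psi_++\psi_-)/\sqrt2$ and $d=(\psi_+-\psi_-)/\sqrt2$. Exchanging $\psi_+$ and $\psi_-$ is a symmetry of $\cA$ that reverses $d$, $w$ and $\varphi$. Thus $\cE$ is even in $d$, and $\Phi$ is odd in $d$ near $\xi$.

To first order, $\varphi=-\mathrm{Im}\,d/\sqrt{\zeta_*}$, $w=2\sqrt{\zeta_*}\,\mathrm{Re}\,d$ and $S[\Omega]=\alpha w/(2\zeta_*)$. The linear part of $\Phi$ is therefore
\begin{equation}
\beta d+\bar\beta\bar d,\qquad \beta=\frac{\alpha+i}{2\sqrt{\zeta_*}} .
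\end{equation}

Near $\xi$ we have $e^{i\Phi}=1$ on the surface $d=0$. The pump and $X$ act along this surface, so they do not contribute to $\Gamma_*$. Second-order terms with exactly one derivative in $d$ or $\bar d$ have coefficients odd in $d$, and also drop out. The terms with two such derivatives give
\begin{equation}
\Gamma_*=|\beta|^2/\tau+\mathrm{Re}(iB\beta^2),\qquad B=\partial_{\bar d}^2\cE(\xi).
\end{equation}

To find the last term, remove the uniform rotation of the overall phase of $\psi$, on which $\Phi$ does not depend. Then $\xi$ is at rest, and the linearized flow is
\[
\dot d=-\Big(\frac1{2\tau}+iA\Big)d-iB\bar d
\]
with $A$ real. This flow must conserve $\beta d+\bar\beta\bar d$. The coefficient of $\bar d$ gives $iB\beta=-(1/2\tau-iA)\bar\beta$. Hence $\mathrm{Re}(iB\beta^2)=-|\beta|^2/2\tau$, and
\begin{equation}
\Gamma_*=\frac{|\beta|^2}{2\tau}=\frac{1+\alpha^2}{8\zeta_*\tau}=\frac N{\Ttwo}.
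\end{equation}

The dependence of $\Gamma$ on $y$ is absorbed by the test function
\begin{equation}
f=\big(1-N^{-1}S[\Gamma-\Gamma_*]\big)e^{i\Phi}.
\end{equation}
By substitution, it obeys
\begin{equation}
(\cA_0+N^{-1}\cA_1)f=-f/\Ttwo+O(N^{-2})
\label{eq:eigen}
\end{equation}
throughout $U$.

\textit{Escape from the oscillating state}: We next show that the state stays in $U$ for times of order $N\tau$. For $0<a<b<\delta$, let
\[
\Pi(a,b)=\int_0^t\mathrm{Prob}_s(a\le V\le b)\,ds .
\]
Choose a smooth $h(V)$ that is $0$ for $V\le a$, has $h'>0$ on $(a,b)$, and is $1$ for $V\ge b$. Set $h=1$ outside $U$.

Initially, $N|\xi^\dagger\psi|^2$ has a Gamma distribution with mean and variance $N+1$. The two orthogonal amplitudes are Gaussian with variance $1/N$. Chebyshev's inequality then gives $\E_0[h]=O(1/N)$.

We have $\cA_0h\le-cVh'$, and $\cA_1h$ vanishes outside $a\le V\le b$. Integrating Eq.~\eqref{eq:expand} gives, for $a<a'<b'<b$,
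\begin{equation}
\E_t[h]+c'\,\Pi(a',b')\le\frac CN+\frac CN\Pi(a,b)+\frac{Ct}{N^2}.
\label{eq:escape}
\end{equation}
Since $\Pi(a,b)\le t\le KN\tau$, this shows that $\Pi=O(1)$ for every fixed closed interval inside $(0,\delta)$. Inserting that bound back into Eq.~\eqref{eq:escape} gives
\begin{equation}
\E_t[h]=O(1/N),\qquad\Pi(a,b)=O(1/N),
\label{eq:stay}
\end{equation}
again for every such interval.

The function $\tilde V=(1-h)V$ satisfies $\cA\tilde V\le-c\tilde V+C\,\mathbf 1_{a\le V\le b}+C/N$, and $\E_0[\tilde V]=O(1/N)$. Integrating and using Eq.~\eqref{eq:stay}, we obtain
\begin{equation}
\E_t[\tilde V]=O(1/N).
\label{eq:narrow}
\end{equation}

\textit{Transverse spin relaxation}: Let $\tilde f=(1-h)f$. By Eqs.~\eqref{eq:expand} and \eqref{eq:eigen},
\[
|\cA\tilde f+\tilde f/\Ttwo|\le C\,\mathbf 1_{a\le V\le b}+C/N^2 .
\]
Initially $\Phi$ is symmetrically distributed with variance $O(1/N)$, so $\E_0[\tilde f]=1+O(1/N)$. Integration with Eq.~\eqref{eq:stay} gives
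\begin{equation}
\E_t[\tilde f]=e^{-t/\Ttwo}+O(1/N).
\label{eq:phase}
\end{equation}

The antinormal symbol of $F_+/N$ is $\sqrt2(\bar\psi_+\psi_0+\bar\psi_0\psi_-)$. Its modulus is at most $u$, and it equals $pe^{i\varphi}$ at $y_*$. It therefore differs from $p\tilde f$ by at most $C(\tilde V^{1/2}+1/N)+uh$.

The atom number is the sum of a binomial and a Poisson variable with total mean $N$, so every moment of $u$ is bounded uniformly in $N$ and $t$. By the Cauchy-Schwarz inequality and Eqs.~\eqref{eq:stay} and \eqref{eq:narrow}, the mean difference is $O(N^{-1/2})$. This proves Eq.~\eqref{eq:result}.

The same estimates show that $Q/N$ converges to $\zeta_*$ in mean square and that $\mean{F_x^2+F_y^2}/N^2\to p^2$. The spin thus keeps its length, and Eq.~\eqref{eq:result} describes the diffusion of its phase relative to $\Theta_L$. This is a stricter notion of coherence than the precession amplitude measured in Ref.~\cite{Palacios}. As there, fluctuations of the applied field belong to $\Theta_L$ and are not counted as relaxation.

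\textit{Values for rubidium}: We take $N=4\times10^4$ and $\tau=7.7$~s from Ref.~\cite{Palacios}. The spin healing length quoted there, $7.7~\mu$m, corresponds to $g/2\pi\approx1$~Hz. The required flux is $N/\tau\approx5\times10^3$ atoms per second. Table~\ref{tab} gives the resulting coherence times. They are leading-order values, since we have not evaluated the constant in the error term of Eq.~\eqref{eq:result}.

\begin{table}[h]
\caption{Equation~\eqref{eq:main} for $N=4\times10^4$, $\tau=7.7$~s, $g/2\pi=1$~Hz and $\chi=0$. The last row corresponds to a field of 100~mG without dressing.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$q/2\pi$ (Hz)&$p$&$\Ttwo$ (s)&$\Ttwo/\tau$\\ \hline
0&1.00&$1.2\times10^6$&$1.6\times10^5$\\
0.05&1.00&$1.8\times10^5$&$2.3\times10^4$\\
0.30&0.99&$5.0\times10^3$&$6.4\times10^2$\\
0.72&0.93&$6.5\times10^2$&84
\end{tabular}
\end{ruledtabular}
\end{table}

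The field of 0.29~G used in Ref.~\cite{Palacios} gives $q/2\pi\approx6$~Hz, above the threshold $q_c/2\pi\approx2$~Hz. The field must therefore be lowered, or the shift compensated.

We can also estimate the gain in energy resolution. At fixed volume, this is proportional to the angle variance divided by the precession time $T$. In Ref.~\cite{PNAS}, with $N=6.8\times10^4$ and $\tau=7.1$~s, the variance was $1.2\times10^{-4}$ at $T=3.5$~s, a ratio of $3.5\times10^{-5}~\mathrm s^{-1}$. With pumping at $q=0$ and the same preparation and readout noise, the ratio becomes about $1/(2N\tau)+1.2\times10^{-4}/T$. At $T=10^3$~s it is 30 times smaller, corresponding to $2.5\times10^{-3}\hbar$. Most of this gain comes from spreading the readout noise over a longer time.

\section{Coherence limit for arbitrary pumping}\label{sec:limit}

We now drop the SMA and the specific pump. Consider at most $N$ spin-1 atoms in any finite number of spatial modes, together with a finite-dimensional ancilla of any size. Every atom is lost at the rate $1/\tau$. The field enters only through $\omega F_z$, so we neglect the weak field dependence of $q$. All other dynamics is an arbitrary time-dependent Lindblad generator, possibly interrupted by instantaneous operations. This includes interactions, pumps, clocks, measurement with feedback, and error correction. Neither this dynamics nor the initial state depends on $\omega$.

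A spin driven by a clock can oscillate indefinitely without following the field. To measure coherence with the field, we let $\omega$ be constant in each run, with a Gaussian distribution $W(\omega)$ of standard deviation $\Delta$. For any readout operator with $\|R\|\le1$, we define
\begin{equation}
\mathcal C(t)=\Big|\int d\omega\,W(\omega)\,e^{-i\omega t}\,\mathrm{Tr}[R\rho_\omega(t)]\Big| .
\end{equation}
An example is $R=F_+/\sqrt{N(N+1)}$.

Choose any $Q_0>0$ and let $Y=\max(Q-Q_0,0)$. Suppose that $\mean{Y^2}\le\epsilon^2Q_0^2$ up to time $t$, where the mean includes the average over $\omega$. We will show that
\begin{equation}
\mathcal C(t)\le\exp\Big[-\frac{t^2}{8Q_0\tau t+2\Delta^{-2}}\Big]+\frac{\epsilon\,t}{8Q_0\tau}.
\label{eq:bound}
\end{equation}
Known Fisher-information bounds for such schemes \cite{DCS,ZZPJ} limit the variance of an estimate of $\omega$. A lower bound on the variance does not force $\mathcal C$ to decay. Like those works, we exploit the freedom in representing the noise, but we do so at complex $\omega$.

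\textit{Growth of the trace norm}: Suppose that an operator $\varrho$ obeys $\dot\varrho=K_1\varrho+\varrho K_2^\dagger+\sum_jA_j\varrho B_j^\dagger$, where
\begin{align}
K_1+K_1^\dagger+\textstyle\sum_jA_j^\dagger A_j&\le\eta,\nonumber\\
K_2+K_2^\dagger+\textstyle\sum_jB_j^\dagger B_j&\le\eta .
\label{eq:eta}
\end{align}
One time step maps $\varrho$ to $\sum_jM_j\varrho M_j'^\dagger+O(dt^2)$, with $M_0=1+K_1dt$ and $M_j=A_j\sqrt{dt}$, and likewise for $M_j'$. For unit vectors $v,v'$, the Cauchy-Schwarz inequality gives
\[
\textstyle\sum_j\|M_jv\|\,\|M_j'v'\|\le1+\eta\,dt+O(dt^2).
\]
Applying this to the singular value decomposition of $\varrho$ at each step yields $\|\varrho(t)\|_1\le e^{\eta t}\|\varrho(0)\|_1$. Ordinary Lindblad terms contribute zero to Eqs.~\eqref{eq:eta}, and instantaneous operations do not increase the norm.

\textit{Complex Larmor frequency}: Fix $\kappa>0$ and set $\nu=2\kappa^2\tau$. Add the term $-\nu\{Y,\varrho\}/2$ to the master equation, and call the solution $\varrho_\omega$. For real $\omega$ the modified evolution does not increase the trace norm. Duhamel's formula and $\|Y\rho\|_1\le\mean{Y^2}^{1/2}$ then give
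\begin{equation}
\int d\omega\,W(\omega)\,\|\varrho_\omega(t)-\rho_\omega(t)\|_1\le\nu\epsilon Q_0t .
\label{eq:duhamel}
\end{equation}

The operator $\varrho_\omega(t)$ is an entire function of $\omega$. Replacing $\omega$ by $\omega-i\kappa'$, with $0\le\kappa'\le\kappa$, adds $-\kappa'F_z$ to $K_1$ and $\kappa'F_z$ to $K_2$. In every spatial mode we represent the loss by
\[
A_m=e^{m\sigma/2}a_m/\sqrt\tau,\qquad B_m=e^{-m\sigma/2}a_m/\sqrt\tau,
\]
which leaves $A_m\varrho B_m^\dagger$ unchanged. For $\sinh\sigma=2\kappa'\tau$ the terms in $F_z$ cancel. Both operators in Eqs.~\eqref{eq:eta} then equal
\[
\frac{\cosh\sigma-1}{\tau}\,Q-\nu Y\le\nu(Q-Y)\le\nu Q_0 .
\]
Hence $|\mathrm{Tr}[R\varrho_{\omega-i\kappa'}(t)]|\le e^{\nu Q_0t}$ throughout the strip.

We can now move the $\omega$ integral for $\varrho_\omega$ to the line $\mathrm{Im}\,\omega=-\kappa$. This multiplies $|W|$ by $e^{\kappa^2/2\Delta^2}$ and $|e^{-i\omega t}|$ by $e^{-\kappa t}$. With Eq.~\eqref{eq:duhamel},
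\[
\mathcal C(t)\le\exp\Big[-\kappa t+\kappa^2\Big(2Q_0\tau t+\frac1{2\Delta^2}\Big)\Big]+2\kappa^2\tau\epsilon Q_0t .
\]
The choice $\kappa=t/(4Q_0\tau t+\Delta^{-2})$, which is at most $1/(4Q_0\tau)$, proves Eq.~\eqref{eq:bound}.

\textit{Arbitrary polarization}: For $Q_0=N$ we have $\epsilon=0$. No scheme can therefore have a long-time decay slower than $e^{-t/8N\tau}$, however small $\Delta>0$ may be. If the dynamics is axially symmetric, $e^{-i\omega t}\mean{F_+}$ is independent of $\omega$. We may then take $\Delta\to\infty$ and find, for all $N$ and $t$,
\begin{equation}
|\mean{F_+(t)}|\le\sqrt{N(N+1)}\;e^{-t/8N\tau}.
\end{equation}

\textit{Full polarization}: Write $F_+=\sqrt2(J_1+J_2)$, where $J_1$ raises $m=0$ to $+1$ and $J_2$ raises $m=-1$ to $0$. Each is a collective raising operator for two-level atoms. The maximum length of such a pseudospin gives $\{J_1,J_1^\dagger\}\le2n_+n_0+n_++n_0$, and likewise for $J_2$. Therefore
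\begin{align}
F_x^2+F_y^2&\le2\{J_1,J_1^\dagger\}+2\{J_2,J_2^\dagger\}\nonumber\\
&\le n(n+4)-(2Q-n)^2 .
\end{align}
For $Q_0=N/2$ we have $Y\le|Q-n/2|$. A scheme that maintains $\mean{F_x^2+F_y^2}\ge p^2N^2$ thus obeys Eq.~\eqref{eq:bound} with $Q_0=N/2$ and $\epsilon^2=1-p^2+4/N$. As $p\to1$ and $N\to\infty$ at fixed $\Delta$ and $t/N\tau$, the bound becomes $e^{-t/4N\tau}$.

\textit{Sharpness}: The scheme of Sec.~\ref{sec:model} belongs to the present class if the pump is switched off at $N+N^{2/3}$ atoms. By the Chernoff bound, this changes the state negligibly for $t\le KN\tau$. Let $R$ be the operator with antinormal symbol $(1-h)e^{i\Phi}$, whose norm is at most one. Equation~\eqref{eq:phase} gives $\mathcal C(t)=e^{-t/\Ttwo}+o(1)$, while $\epsilon\to0$ for $Q_0=\zeta_*N$. At $\alpha=0$ the two sides of Eq.~\eqref{eq:bound} therefore agree as $N\to\infty$, for every value of $t/N\tau$.

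Within the model, this can be arranged for every $\zeta_*\in(0,1)$. One takes $g$ large enough for Eq.~\eqref{eq:stable}, sets $q$ by Eqs.~\eqref{eq:fixed}, and chooses $\chi$ to cancel Eq.~\eqref{eq:alpha}. The choice $\zeta_*=1/2$ with $g\tau\to\infty$ gives $4N\tau$ at full polarization. The limit $\zeta_*\to1$ approaches $8N\tau$, with vanishing polarization. Neither constant can be improved.

\section{Longitudinal relaxation with an isotropic pump}\label{sec:iso}

Pumping in $m=0$ leaves $\Tone=\tau$, which is what keeps the spin in the transverse plane. To preserve all three components we return to the SMA, set $q=\chi=0$, and consider pumps that are invariant under all rotations. A field of arbitrary direction is then removed by a rotating frame. We assume at most $N$ atoms, no coherence between different atom numbers, and a pump that stores no direction.

\textit{Covariant transitions}: The $n$-atom space contains one multiplet of each spin $j=n,n-2,\dots$ \cite{Law}. Call its projector $P_{nj}$. A vector operator cannot connect two multiplets of the same $n$, since their spins differ by at least two. By the Wigner-Eckart theorem, the vectors $\mean{\mathbf FP_{nj}}$ therefore obey closed rate equations. The interaction $\mathbf F^2$ does not enter them.

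An invariant transition $j\to j'$ is a mixture of processes whose jump operators are tensors of rank $k$, with $|j-j'|\le k\le j+j'$. Each multiplies the mean spin by the Land\'e factor
\begin{equation}
\lambda=\frac{j(j+1)+j'(j'+1)-k(k+1)}{2j(j+1)} .
\end{equation}
A multiplet with $j=0$ has no mean spin and produces none. The largest value of $\lambda$ is $j'/j$ for $j'\le j$ and $(j'+1)/(j+1)$ for $j'\ge j$, as shown by C\^irstoiu, Korzekwa and Jennings \cite{CKJ}. The smallest is $-j'/(j+1)$. In all cases $|\lambda|\le(j'+1)/(j+1)$, so no pump can increase
\begin{equation}
Z=\sum_{n,j}\frac{|\mean{\mathbf FP_{nj}}|}{j+1}.
\end{equation}

\textit{Atom losses}: A loss has $k=1$ and takes $j$ to $j\mp1$, at rates that we call $\ell_\mp/\tau$. The corresponding factors are $\lambda_-=(j-1)/j$ and $\lambda_+=(j+2)/(j+1)$. The identities $\sum_ma_m^\dagger a_m=n$ and $\sum_ma_m^\dagger\mathbf Fa_m=(n-1)\mathbf F$ give
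\[
\ell_-+\ell_+=n,\qquad\ell_-\lambda_-+\ell_+\lambda_+=n-1 .
\]
Subtracting gives $\ell_-/j=1+\ell_+/(j+1)$, and so $\ell_-\ge j$.

A step up in $j$ leaves the contribution to $Z$ unchanged, and a step down multiplies it by $1-1/j^2$. Since $\ell_-/j^2\ge1/N$, we find $\dot Z\le-Z/(N\tau)$. Together with $|\mean{\mathbf F}|\le(N+1)Z$ and $Z(0)\le N/(N+1)$, this gives
\begin{equation}
|\mean{\mathbf F(t)}|\le Ne^{-t/N\tau}.
\label{eq:iso}
\end{equation}

\textit{Optimal pump}: Start with $N$ fully polarized atoms. Replace each lost atom immediately by stimulated gain into the ferromagnetic multiplet, with jump operators proportional to $P_{NN}a_m^\dagger$. A loss multiplies the mean spin by $(N-1)/N$, and the replacement multiplies it by $(N+1)/N$. These cycles occur at the rate $N/\tau$, so Eq.~\eqref{eq:iso} holds with equality:
\begin{equation}
\Tone=\Ttwo=N\tau .
\end{equation}

The projector can be omitted at a cost of about a factor of three. Gain through $a_m^\dagger$, equal for all $m$, is optimal universal cloning \cite{Werner,Simon}. Because $\sum_ma_m\mathbf Fa_m^\dagger=(n+4)\mathbf F$ and $\sum_ma_ma_m^\dagger=n+3$, each replacement then multiplies the mean spin by $(N+3)/(N+2)$. The factor per cycle is $1-3/[N(N+2)]$, which gives exactly $\Tone=\Ttwo=(N+2)\tau/3$.

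\section{Conclusions}

The atomic lifetime need not limit the magnetic coherence of a single domain condensate. An incoherent flux of $m=0$ atoms sustains the precession without feedback and raises $\Ttwo$ from $\tau$ to as much as $4N\tau$ at full polarization. This value is asymptotically optimal among all schemes subject to one-body loss. The sharp limit at arbitrary polarization is $8N\tau$, and the exact optimum for isotropic pumping is $\Tone=\Ttwo=N\tau$.

The bound of Sec.~\ref{sec:limit} does not depend on the SMA or on the pump. The attainable times do: they assume that the condensate remains in one spatial mode and that the reservoir retains no spin memory. We have not modeled heating by the pump or noise in the dressing field. Whether these can be made small enough must be settled by experiment. A first test would need no dressing, since the model predicts coherence for about 80 trap lifetimes at 100~mG.

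\begin{thebibliography}{99}
\bibitem{Higbie} J. M. Higbie \textit{et al.}, Phys. Rev. Lett. \textbf{95}, 050401 (2005).
\bibitem{Palacios} S. Palacios \textit{et al.}, New J. Phys. \textbf{20}, 053008 (2018); arXiv:1707.09607.
\bibitem{PNAS} S. Palacios Alvarez \textit{et al.}, Proc. Natl. Acad. Sci. USA \textbf{119}, e2115339119 (2022); arXiv:2108.11716.
\bibitem{Gomez} P. Gomez \textit{et al.}, Phys. Rev. Lett. \textbf{124}, 170401 (2020).
\bibitem{Zhou} W. Zhou \textit{et al.}, arXiv:2610.22346.
\bibitem{ST} A. L. Schawlow and C. H. Townes, Phys. Rev. \textbf{112}, 1940 (1958).
\bibitem{Wiseman} H. M. Wiseman, Phys. Rev. A \textbf{60}, 4083 (1999); arXiv:quant-ph/9903082.
\bibitem{Chupp} T. E. Chupp, R. J. Hoare, R. L. Walsworth, and B. Wu, Phys. Rev. Lett. \textbf{72}, 2363 (1994).
\bibitem{Jin} L. Jin \textit{et al.}, Nat. Commun. \textbf{6}, 8251 (2015).
\bibitem{Laussy} F. P. Laussy, I. A. Shelykh, G. Malpuech, and A. Kavokin, Phys. Rev. B \textbf{73}, 035315 (2006).
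\bibitem{Graham} R. Graham and H. Haken, Z. Phys. \textbf{210}, 276 (1968).
\bibitem{Reid} M. D. Reid and P. D. Drummond, Phys. Rev. A \textbf{40}, 4493 (1989).
\bibitem{ChenClerk} S. Chen and A. A. Clerk, arXiv:2604.25864.
\bibitem{Sadler} L. E. Sadler \textit{et al.}, Nature \textbf{443}, 312 (2006).
\bibitem{CWBEC} C.-C. Chen \textit{et al.}, Nature \textbf{606}, 683 (2022).
\bibitem{Law} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. \textbf{81}, 5257 (1998).
\bibitem{Gerbier} F. Gerbier \textit{et al.}, Phys. Rev. A \textbf{73}, 041602(R) (2006).
\bibitem{Yi} S. Yi, L. You, and H. Pu, Phys. Rev. Lett. \textbf{93}, 040403 (2004).
\bibitem{Henry} C. H. Henry, IEEE J. Quantum Electron. \textbf{18}, 259 (1982).
\bibitem{Guck} J. Guckenheimer, J. Math. Biol. \textbf{1}, 259 (1975).
\bibitem{PSV} G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan, ``Martingale approach to some limit theorems,'' Duke Univ. Math. Ser., Vol.~III (1977).
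\bibitem{DCS} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X \textbf{7}, 041009 (2017).
\bibitem{ZZPJ} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. \textbf{9}, 78 (2018).
\bibitem{CKJ} C. C\^irstoiu, K. Korzekwa, and D. Jennings, Phys. Rev. X \textbf{10}, 041035 (2020); arXiv:1908.04254.
\bibitem{Werner} R. F. Werner, Phys. Rev. A \textbf{58}, 1827 (1998).
\bibitem{Simon} C. Simon, G. Weihs, and A. Zeilinger, Phys. Rev. Lett. \textbf{84}, 2993 (2000).
\end{thebibliography}

\end{document}
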